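# A short proof of large-data local well-posedness for the Vlasov–Poisson–Landau system and its massless-electron variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Flynn's local well-posedness theorem for the two-species Vlasov–Poisson–Landau system and for the ion system with massless electrons. The construction uses one Gårding inequality, one Galerkin approximation and a contraction in a weighted $L^2$ space. The electron temperature and the potential are found together by minimizing one convex functional. The proof also shows that the data need no velocity regularity, and that $s>3/2$ spatial derivatives suffice with the same weights.

## 1. Introduction

### 1.1. The theorem

Let $x\in\mathbb T^3=(\mathbb R/\mathbb Z)^3$ and $v\in\mathbb R^3$. Put $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$ and

$$Q(g,u)=\nabla_v\cdot\int\Phi(v-v')\{g(v')\nabla u(v)-u(v)\nabla g(v')\}\,dv',$$

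$$n[f]=\int f\,dv,\qquad K[f]=\frac12\iint|v|^2f\,dx\,dv .$$

We study

$$\partial_tF_\alpha+v\cdot\nabla_xF_\alpha+q_\alpha E\cdot\nabla_vF_\alpha=Q(\bar F,F_\alpha),\qquad \bar F=\sum_\alpha F_\alpha,\qquad E=-\nabla_x\phi, \tag{1}$$

in two cases.

**(i) Massless electrons.** There is one species $F_+$ and an unknown inverse temperature $\beta(t)>0$, with

$$-\Delta\phi=4\pi(n[F_+]-e^{\beta\phi}),\qquad \frac d{dt}\Big(\frac3{2\beta}+K[F_+]+\frac1{8\pi}\int|\nabla\phi|^2\,dx\Big)=0 .$$

We allow both signs $q_+=\pm1$, because [2] states this system with $q_+=-1$ and computes with $q_+=1$.

**(ii) Two species.** Here $q_\pm=\pm1$ and $-\Delta\phi=4\pi(n[F_+]-n[F_-])$.

Solutions are understood in the sense of distributions. Let $\Lambda=\langle\nabla_x\rangle$, let $\|\cdot\|$ be the norm of $L^2_{x,v}$, and let $\sigma=\Phi*\mu$, where $\mu$ is the standard Maxwellian. As in [2], set

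$$\|u\|_{\mathfrak E}^2=\|\langle v\rangle^{15}u\|^2+\|\langle v\rangle^{10}\Lambda^su\|^2+\|\langle\nabla_v\rangle^ru\|^2,\qquad \|u\|_{\mathfrak E'}^2=\|\langle v\rangle^{10}u\|^2+\|\langle v\rangle^{5}\Lambda^su\|^2 .$$

The seminorm $\mathfrak D$ is obtained from $\mathfrak E$ by replacing $\|\cdot\|$ with $\|\sigma^{1/2}\nabla_v(\cdot)\|$ in all three terms.

**Theorem 1.** *Let $3/2<s\le3$ and $0\le r\le1$. Let the data $F_{\alpha,in}\in\mathfrak E$ be nonnegative, of unit mass, with $1/n[F_{\alpha,in}]\in L^\infty$. In case (i), let $\beta_{in}>0$. Then there are $T^*\in(0,\infty]$ and a unique solution with these data such that*

$$F_\alpha\in C([0,T^*);\mathfrak E')\cap L^\infty_{loc}([0,T^*);\mathfrak E)\cap L^2_{loc}([0,T^*);\mathfrak D)$$

*and, in case (i), $(\beta,\phi)\in C([0,T^*);(0,\infty)\times H^{s+2})$. The $F_\alpha$ are nonnegative. If $T^*<\infty$, then*

$$\sup_{t<T^*}\sum_\alpha\Big(\|\langle v\rangle^5\Lambda^sF_\alpha(t)\|+\|1/n[F_\alpha(t)]\|_{L^\infty}\Big)=\infty. \tag{2}$$

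### 1.2. Previous results

Flynn [2, Theorem 1.1] proved this for $s\in(5/2,3]$ and $r\in(0,1]$, with the larger norm $\mathfrak E$ in (2). Theorem 1 therefore contains both parts of his theorem. I know of no other proof of his result.

Flynn and Guo [3] derived a priori estimates in the norms with $r=0$, $s=3$, and deferred the local theory to [2]. Guo [6] constructed global solutions near Maxwellians. Jang and Kim [9] proved small-data local existence for an isotropic model.

For the Landau equation without a field, Henderson, Snelson and Tarfulea proved large-data local existence with four derivatives and Gaussian decay [7], and in weighted $L^\infty$ spaces [8]. Wang [14] proved uniqueness among uniformly continuous solutions of that equation. These results do not cover Theorem 1.

### 1.3. What is new

The main difficulty is that the commutator of $\Lambda^s$ with the diffusion matrix contains as many velocity derivatives as the dissipation. The linear estimate then has a constant that does not tend to $1$ as $T\to0$, so it does not give an invariant ball centred at the origin. In [2] this is overcome by propagating fractional velocity derivatives.

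We instead centre the ball at the initial datum, and apply the linear estimate to $u-f^*$, where $f^*$ is a smooth approximation of the datum. The size of the constant no longer matters, and one inequality, (13), gives both invariance of the ball and contraction. The other steps also become simpler.

| Step | In [2] | Here |
|---|---|---|
| Drift in $Q(G,F)$ | Uses the dissipation norm of $G$ | Uses only a weighted $L^2_v$ norm of $G$ |
| Linear problem | Smoothed data, vanishing viscosity, Gaussian-weighted estimates of all orders | Galerkin method in the energy space |
| Convergence | Second energy estimate with $s$ derivatives | Contraction in weighted $L^2$ |
| The pair $(\beta,\phi)$ | Existence theorem of [1], linearization, smoothness in time, time cutoffs | One minimization and one identity |
| No blow-up of $\beta$ | An additional conservation law | The inequality (19) |
| Velocity regularity | Weighted commutator and interpolation estimates within the construction | Difference quotients afterwards |

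The cases $r=0$ and $s\le5/2$, and the sharper criterion (2), come from the same argument. In [2, Remarks 1.2 and 1.4], velocity regularity is described as necessary for large data, and the number of moments needed by that method diverges as $s\downarrow3/2$.

**Credit.** The bounds on the diffusion matrix in Lemma 2 are known [3, 5] and are reproved here. The two-level weights come from [3]. That paper also closes a bootstrap through smallness of the dissipation, obtained by comparison with a solution assumed to exist. Lemma 3 is an elementary Kato–Ponce inequality [11].

Contraction in a weak norm on a ball of a strong norm is Kato's scheme [10], and subtracting a reference function is standard in quasilinear parabolic theory. Existence and uniqueness in Lemma 7 were proved by Bardos, Golse, Nguyen and Sentis [1]. For fixed $\beta$ the variational method is standard; see [4].

**Tools.** Beyond elementary functional analysis and Fourier series, we use three textbook facts.

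* **(F1)** On $\mathbb R^3$, $\|u\|_{L^3}\lesssim\|u\|_{L^2}^{1/2}\|u\|_{H^1}^{1/2}$ (Sobolev) and $\||\cdot|^{-2}*u\|_{L^6}\lesssim\|u\|_{L^2}$ (Hardy–Littlewood–Sobolev).
* **(F2)** Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces. If $u\in L^2(0,T;V)$ and $\partial_tu\in L^2(0,T;V')$, then $u\in C([0,T];H)$ and $\frac d{dt}\|u\|_H^2=2\langle\partial_tu,u\rangle$ [13, Ch. III, Lemma 1.2].
* **(F3)** If $\chi$ and all its derivatives are bounded and $r\le1$, then $[\langle\nabla\rangle^r,\chi]$ is bounded on $L^2(\mathbb R^3)$ [12, Ch. VI]. This is used only at the end of Section 6.

## 2. Notation and two estimates

Define a smooth invertible matrix $\tau(v)$ by $\tau\xi=\langle v\rangle^{-3/2}(\xi+v\times\xi)$. Then

$$|\tau\xi|^2=\langle v\rangle^{-3}(|\xi|^2+|v\times\xi|^2),\qquad \langle v\rangle^{-3/2}|\xi|\le|\tau\xi|\le|\xi|. \tag{3}$$

Let $Z=\tau\nabla_v$, with formal adjoint $Z^*S=-\nabla_v\cdot(\tau^TS)$. For functions of $v$ and $m\geq0$, put

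$$|u|_m=\|\langle v\rangle^mu\|_{L^2_v},\qquad |u|_{m,*}^2=|u|_m^2+|Zu|_m^2 .$$

By (3), $|\nabla_vu|_m\le|u|_{m+3/2,*}$. For functions of $(x,v)$, let $\|u\|_m$ and $\|u\|_{m,*}$ be the $L^2_x$ norms of these two quantities. They define Hilbert spaces $\mathcal H_m\supset\mathcal V_m$, and $(\cdot,\cdot)_m$ denotes the inner product of $\mathcal H_m$. Set

$$\|u\|_X^2=\|u\|_{15}^2+\|\Lambda^su\|_{10}^2,\qquad \|u\|_Y^2=\|u\|_{15,*}^2+\|\Lambda^su\|_{10,*}^2,$$

$$\mathcal S_T=C([0,T];\mathfrak E')\cap L^\infty(0,T;X)\cap L^2(0,T;Y).$$

Let $\mathcal T$ be the space of real trigonometric polynomials in $x$ with coefficients in $C_c^\infty(\mathbb R^3_v)$. By truncation and mollification, it is dense in $X$ and in every $\mathcal V_m$. We often use the embedding $H^s_x\subset C_x$, which also holds for functions with values in a Hilbert space.

Put $A[g]=\Phi*g$ and $b[g]=(\nabla\cdot\Phi)*g$, where $\nabla\cdot\Phi(z)=-2z/|z|^3$. Then

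$$Q(g,u)=-Z^*J(g,u),\qquad J(g,u):=\tau^{-T}(A[g]\nabla u-b[g]u)=a[g]Zu-c[g]u,$$

where $a[g]=\tau^{-T}A[g]\tau^{-1}$ and $c[g]=\tau^{-T}b[g]$.

**Lemma 2.**

*(a) We have $\|a[g]\|_{L^\infty}\lesssim|g|_5$ and $|c[g]u|_m\lesssim|g|_5|u|_m^{1/2}|u|_{m,*}^{1/2}$. In particular,*

$$|J(g,u)|_m\lesssim|g|_5\,|u|_{m,*}. \tag{4}$$

*(b) If $g\ge0$, $|g|_5\le M$ and $\int g\ge1/M$, then $a[g]\ge\kappa I$ with $\kappa=\kappa(M)>0$.*

*Proof.* Write $z=v-v'$, and note that $\xi\cdot\Phi(z)\xi=|z\times\xi|^2/|z|^3$.

(a) Either $|z|\ge\langle v\rangle/2$ or $\langle v'\rangle\ge\langle v\rangle/2$. Use $|z\times\xi|\le|v\times\xi|+|v'||\xi|$ in the first case and $|z\times\xi|\le|z||\xi|$ in the second. This gives

$$\xi\cdot\Phi(z)\xi\lesssim\Big(\langle v'\rangle^2+\frac{\langle v'\rangle^3}{|z|}\Big)|\tau(v)\xi|^2,\qquad \frac1{|z|^2}\lesssim\frac1{\langle v\rangle^2}+\frac{\langle v'\rangle^3}{\langle v\rangle^3|z|^2}.$$

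The function $\langle v'\rangle^{-3}+\langle v'\rangle^{-2}|z|^{-1}$ is bounded in $L^2_{v'}$ uniformly in $v$. So the first inequality and Cauchy–Schwarz bound the symmetric matrix $a[g]$.

The second inequality, (3) and (F1) give

$$|c[g]|\le\langle v\rangle^{3/2}|b[g]|\lesssim|g|_5+\langle v\rangle^{-3/2}\tilde g,\qquad \tilde g=|\cdot|^{-2}*(\langle\cdot\rangle^3|g|),\qquad \|\tilde g\|_{L^6}\lesssim|g|_5 .$$

Hence $|c[g]u|_m\lesssim|g|_5(|u|_m+\|\langle v\rangle^{m-3/2}u\|_{L^3})$. Since $\|\langle v\rangle^{m-3/2}u\|_{H^1}\lesssim|u|_{m,*}$, the claim follows from (F1).

(b) Fix $v$ and a unit vector $\xi$. Choose $R=R(M)$ so that $\int_{|v'|>R}g\le1/(3M)$. The set $\{v':|v'|\le R,\ |z\times\xi|\le\rho\}$ lies in a cylinder of radius $\rho$ and length $2R$. By Cauchy–Schwarz, its $g$-mass is at most $M(2\pi R)^{1/2}\rho$. Choose $\rho$ so that this equals $1/(3M)$.

The rest of the ball $\{|v'|\le R\}$ has mass at least $1/(3M)$. On it,

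$$|z|\le(1+R)\langle v\rangle,\qquad 1+|v\times\xi|\le1+R+|z\times\xi|\le\Big(1+\frac{1+R}\rho\Big)|z\times\xi| .$$

Thus $\xi\cdot\Phi(z)\xi\gtrsim_M|\tau(v)\xi|^2$ there. Integrate against $g$. ∎

Taking $g=\mu$ shows that $\xi\cdot\sigma\xi\simeq|\tau\xi|^2$. Also $|Z\langle v\rangle^m|\le m\langle v\rangle^m$. So for $r=0$, the class for $F_\alpha$ in Theorem 1 consists exactly of the functions that lie in $\mathcal S_T$ for every $T<T^*$.

**Lemma 3.** *Let $B:H_1\times H_2\to H_3$ be a bounded bilinear map between Hilbert spaces. Let $0\le\theta\le1$, $p\ge s$ and $p>\theta+3/2$. Then*

$$\|\Lambda^sB(g,u)-B(g,\Lambda^su)\|_{L^2_xH_3}\lesssim\|\Lambda^pg\|_{L^2_xH_1}\|\Lambda^{s-\theta}u\|_{L^2_xH_2}, \tag{5}$$

$$\|\Lambda^sB(g,u)\|_{L^2_xH_3}\lesssim\|\Lambda^sg\|_{L^2_xH_1}\|\Lambda^su\|_{L^2_xH_2}. \tag{6}$$

*Proof.* The commutator has Fourier coefficients $\sum_{j+l=k}(\langle k\rangle^s-\langle l\rangle^s)B(\hat g_j,\hat u_l)$. Considering $|j|\le|l|$ and $|j|>|l|$ separately, we find

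$$|\langle j+l\rangle^s-\langle l\rangle^s|\lesssim\langle j\rangle^\theta\langle l\rangle^{s-\theta}+\langle j\rangle^p\langle l\rangle^{s-p}.$$

Since $\langle\cdot\rangle^{\theta-p}\in\ell^2$, we have $\|\langle j\rangle^\theta\hat g_j\|_{\ell^1}\lesssim\|\Lambda^pg\|$ and $\|\langle l\rangle^{s-p}\hat u_l\|_{\ell^1}\lesssim\|\Lambda^{s-\theta}u\|$. Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives (5). For (6), take $(p,\theta)=(s,0)$ and use $H^s_x\subset L^\infty_x$. ∎

## 3. The linear problem

In this section $G(t,x,v)$ and $E(t,x)$ are given measurable functions. We assume that $T\le M$ and that, for almost every $t\in[0,T]$,

$$G\ge0,\qquad \|\Lambda^sG\|_5+\|1/n[G]\|_{L^\infty}+\|E\|_{H^{s+1}}\le M. \tag{7}$$

Constants may depend on $M$, $s$ and $m$. By Lemma 2(b), $a[G]\ge\kappa I$ for some $\kappa>0$. Define

$$Lu=v\cdot\nabla_xu+E\cdot\nabla_vu+Z^*J(G,u).$$

We also write $(\cdot,\cdot)_m$ for the duality in the triple $\mathcal V_m\subset\mathcal H_m\subset\mathcal V_m'$. Thus

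$$(Z^*S,\varphi)_m=(S,Z\varphi+\ell\varphi)_m,\qquad \ell=\langle v\rangle^{-2m}Z\langle v\rangle^{2m},\qquad|\ell|\le2m. \tag{8}$$

By (4) and (8), $L$ is bounded from $Y$ to $\mathcal V_m'$ for $m\le5$.

**Lemma 4 (Gårding inequality).** *If $u\in\mathcal V_{m+2}$ and $\nabla_xu\in\mathcal H_{m+1}$, then*

$$(Lu,u)_m\ge\tfrac\kappa2\|u\|_{m,*}^2-C\|u\|_m^2. \tag{9}$$

*Moreover, there is $\lambda=\lambda(M,s)\geq1$ such that the inner product $(u,\varphi)_X:=\lambda(u,\varphi)_{15}+(\Lambda^su,\Lambda^s\varphi)_{10}$ satisfies*

$$(Lu,u)_X\ge\tfrac\kappa4\|u\|_Y^2-C\|u\|_X^2\qquad\text{for all }u\in\mathcal T. \tag{10}$$

*Proof.* Integration by parts gives $(v\cdot\nabla_xu,u)_m=0$ and $|(E\cdot\nabla_vu,u)_m|\le C\|u\|_m^2$. By (8) and Lemma 2,

$$(Z^*J(G,u),u)_m=(a[G]Zu-c[G]u,\,Zu+\ell u)_m\ge\kappa\|Zu\|_m^2-C\|u\|_m^{1/2}\|u\|_{m,*}^{3/2}.$$

Young's inequality yields (9).

The operator $\Lambda^s$ commutes with $v\cdot\nabla_x$, $Z$ and $Z^*$. Apply (5) to $(E,u)\mapsto E\cdot\nabla_vu$ with parameters $(s+1,1)$, and to $J$ with parameters $(s,\theta)$, where $\theta=\frac12(s-\frac32)$. We obtain

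$$|([\Lambda^s,L]u,\Lambda^su)_{10}|\le C\big(\|\Lambda^{s-1}u\|_{23/2,*}+\|\Lambda^{s-\theta}u\|_{10,*}\big)\|\Lambda^su\|_{10,*}.$$

Since $3s/2\le5$, Young's inequality gives, for every $\varepsilon>0$,

$$\langle k\rangle^{s-1}\langle v\rangle^{3/2}+\langle k\rangle^{s-\theta}\le\varepsilon\langle k\rangle^s+C_\varepsilon\langle v\rangle^5 .$$

By Plancherel's identity for $u$ and $Zu$, the bracket above is at most $2\varepsilon\|\Lambda^su\|_{10,*}+2C_\varepsilon\|u\|_{15,*}$. Take $\varepsilon$ small and apply (9) to $\Lambda^su$. This gives

$$(\Lambda^sLu,\Lambda^su)_{10}\ge\tfrac\kappa4\|\Lambda^su\|_{10,*}^2-C\|\Lambda^su\|_{10}^2-C\|u\|_{15,*}^2 .$$

Adding a large multiple $\lambda$ of (9) with $m=15$ proves (10). ∎

**Lemma 5.** *Let $m\in\{0,5\}$ and $S_0,S_1\in L^2(0,T;\mathcal H_m)$. If $u\in L^2(0,T;Y)$ solves $\partial_tu+Lu=S_0+Z^*S_1$, then $u\in C([0,T];\mathcal H_m)$ and*

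$$\frac d{dt}\|u\|_m^2+\frac\kappa2\|u\|_{m,*}^2\le C\big(\|u\|_m^2+\|S_0\|_m^2+\|S_1\|_m^2\big). \tag{11}$$

*Proof.* The equation gives $\partial_tu\in L^2(0,T;\mathcal V_m')$. Apply (F2), (8), (9) and Young's inequality. ∎

**Proposition 6.** *For $f\in X$, the problem*

$$\partial_tu+Lu=0,\qquad u(0)=f \tag{12}$$

*has a unique solution $u\in L^2(0,T;Y)$. It belongs to $\mathcal S_T$, and it is nonnegative if $f$ is. Moreover,*

$$\sup_{t\le T}\|u(t)-f\|_X+\|u\|_{L^2(0,T;Y)}\le\omega(T), \tag{13}$$

*where the function $\omega$ depends only on $f$, $M$ and $s$, and $\omega(T)\to0$ as $T\to0$.*

*Proof.* Uniqueness follows from (11).

*Existence and (13).* We have $(u,\varphi)_X=(u,W\varphi)_0$, where $W=\lambda\langle v\rangle^{30}+\langle v\rangle^{20}\Lambda^{2s}$. This operator multiplies each Fourier coefficient by a positive smooth function of $v$, so it is a bijection of $\mathcal T$. Choose $\varphi_1,\varphi_2,\ldots\in\mathcal T$ such that the $W\varphi_j$ are dense in $\mathcal V_0$.

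Fix any $f^*\in\mathcal T$, and let $\mathcal T_N=\operatorname{span}(f^*,\varphi_1,\dots,\varphi_N)$. Define $u_N:[0,T]\to\mathcal T_N$ by

$$(\partial_tu_N+Lu_N,\varphi)_X=0,\qquad(u_N(0)-f,\varphi)_X=0\qquad\text{for all }\varphi\in\mathcal T_N .$$

This is a linear ODE with bounded measurable coefficients. Put $w=u_N-f^*$, so that $w(0)$ is the orthogonal projection of $f-f^*$ onto $\mathcal T_N$. Testing with $w$ and using (6) and (8), we get

$$\frac12\frac d{dt}(w,w)_X+(Lw,w)_X=-(Lf^*,w)_X\le C_*\|w\|_Y .$$

Here and below, $C_*$ may also depend on $f^*$, while $C$ does not. By (10) and Grönwall's inequality,

$$\|w\|_{L^\infty(0,T;X)}+\|w\|_{L^2(0,T;Y)}\le C\|f-f^*\|_X+C_*\sqrt T .$$

A subsequence of $u_N$ therefore converges weakly in $L^2(0,T;Y)$ and weakly-$*$ in $L^\infty(0,T;X)$ to some $u$. For almost every $t$, the limit satisfies

$$(u(t),\chi)_0+\int_0^t(Lu,\chi)_0\,dt'=(f,\chi)_0$$

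for all $\chi=W\varphi_j$, hence for all $\chi\in\mathcal V_0$. Thus $u$ solves (12).

By Lemma 5, $u$ is continuous in $\mathcal H_5$, so its bound in $X$ holds at every time. After enlarging the constants, the left side of (13) is at most $C\|f-f^*\|_X+C_*\sqrt T$. By uniqueness, $u$ does not depend on $f^*$. We may therefore take

$$\omega(T)=\inf_{f^*\in\mathcal T}\big(C\|f-f^*\|_X+C_*\sqrt T\big).$$

This tends to zero with $T$ because $\mathcal T$ is dense in $X$.

*Positivity.* Let $w=\min(u,0)$. Then $\frac d{dt}\|w\|_0^2=2(\partial_tu,w)_0$. Indeed, this is the chain rule for the time mollifications $u^\varepsilon$ of $u$. It passes to the limit because, locally in time, $\partial_tu^\varepsilon\to\partial_tu$ in $L^2_t\mathcal V_0'$, while $\min(u^\varepsilon,0)$ converges to $w$ in $C_t\mathcal H_0$ and is bounded in $L^2_t\mathcal V_0$.

Since $\nabla_{x,v}w=\mathbf 1_{u<0}\nabla_{x,v}u$, we have $(Lu,w)_0=(Lw,w)_0$. Hence (9) gives $\frac d{dt}\|w\|_0^2\le C\|w\|_0^2$. If $f\ge0$, then $w=0$.

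*Continuity in $\mathfrak E'$.* Continuity in $\mathcal H_5$ and boundedness in $\mathcal H_{15}$ give continuity in $\mathcal H_{10}$. Next, let $P$ be the projection onto the spatial frequencies $N<|k|\le N'$, and put $w=P\Lambda^su$. Free transport commutes with $P\Lambda^s$ and is skew-symmetric, so (F2) and (6) give

$$\frac12\frac d{dt}\|w\|_5^2=-\big(\Lambda^s(E\cdot\nabla_vu)+Z^*\Lambda^sJ(G,u),\,w\big)_5\le C\|u\|_Y\|w\|_{5,*}.$$

Therefore

$$\sup_t\|w\|_5^2\le\|P\Lambda^sf\|_5^2+C\|u\|_{L^2_tY}\|P\Lambda^su\|_{L^2_t\mathcal V_5}\to0\qquad\text{as }N,N'\to\infty .$$

The Fourier series of $\Lambda^su$ thus converges in $C([0,T];\mathcal H_5)$. ∎

## 4. The temperature and the potential

In case (i) we must solve

$$-\Delta\phi=4\pi(n-e^{\beta\phi}),\qquad\frac3{2\beta}+\frac1{8\pi}\int|\nabla\phi|^2=U. \tag{14}$$

**Lemma 7.** *Let $n\in H^s(\mathbb T^3)$ be strictly positive.*

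*(a) For each $\beta>0$, the first equation in (14) has a unique solution $\phi\in H^{s+2}$.*

*(b) For each $U>0$, the system (14) has a unique solution $(\beta,\phi)\in(0,\infty)\times H^{s+2}$. It depends continuously on $(n,U)\in H^s\times(0,\infty)$, and $\|\beta\phi\|_{L^\infty}\le\|\log n\|_{L^\infty}$. On the set where $\|n\|_{H^s}+\|\log n\|_{L^\infty}+|\log U|\le M$,*

$$\|\phi\|_{H^{s+2}}\le C_M,\qquad\|\nabla(\phi_1-\phi_2)\|_{L^2}\le C_M\big(\|n_1-n_2\|_{L^2}+|U_1-U_2|\big).$$

*Proof. Existence.* In the variables $\beta$ and $\psi=\beta\phi$, the two equations (14) are the Euler–Lagrange equations of the jointly convex functional

$$\mathcal I(\beta,\psi)=\int\Big(\frac{|\nabla\psi|^2}{8\pi\beta}+e^\psi-n\psi\Big)dx+U\beta-\frac32\log\beta,\qquad\beta>0,\quad\psi\in H^1\cap L^\infty .$$

The function $y\mapsto e^y-ny$ decreases for $y<\log n$ and increases for $y>\log n$. So truncating $\psi$ to the interval $[\min\log n,\max\log n]$ does not increase $\mathcal I$.

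Along a truncated minimizing sequence, $\beta$ stays in a compact subset of $(0,\infty)$ and $\psi$ is bounded in $H^1$. Pass to a subsequence along which $\beta$ converges and $\psi$ converges weakly in $H^1$ and almost everywhere. The limit is a minimizer. It solves (14) and satisfies $|\psi|\le\|\log n\|_{L^\infty}$. For (a), minimize over $\psi$ alone.

*Bounds.* Testing the first equation with $\psi$ and inserting the result into the second gives

$$\frac32\le\beta U=\frac32+\frac12\int(n-e^\psi)\psi\le C_M .$$

Hence $|\log\beta|+\|\psi\|_{H^1}\le C_M$. The right side of

$$-\Delta\psi=4\pi\beta(n-e^\psi) \tag{15}$$

is then bounded in $H^1$, so $\psi$ is bounded in $H^3\subset H^s$. Since $H^s$ is a Banach algebra, (15) now bounds $\psi$ in $H^{s+2}$. The same regularity argument applies in (a).

*Uniqueness and stability.* Take two solutions, with data $(n_1,U_1)$ and $(n_2,U_2)$. Test the difference of the first equations with $(\psi_1-\psi_2)/4\pi$, and subtract $\beta_1-\beta_2$ times the difference of the second equations. The result is

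$$\begin{aligned}&\frac{\beta_1+\beta_2}{8\pi}\int|\nabla(\phi_1-\phi_2)|^2+\int(e^{\psi_1}-e^{\psi_2})(\psi_1-\psi_2)+\frac{3(\beta_1-\beta_2)^2}{2\beta_1\beta_2}\\&\qquad=\int(n_1-n_2)(\psi_1-\psi_2)-(U_1-U_2)(\beta_1-\beta_2).\end{aligned}$$

All three terms on the left are nonnegative. This proves uniqueness in (b). It also proves uniqueness in (a), where $\beta_1=\beta_2$ and we define $U_i$ by (14).

By the bounds above, the left side controls $\|\nabla(\phi_1-\phi_2)\|_{L^2}^2+\|\psi_1-\psi_2\|_{L^2}^2+|\beta_1-\beta_2|^2$. By Cauchy–Schwarz, $(\nabla\phi,\psi,\beta)\in L^2\times L^2\times\mathbb R$ is Lipschitz in $(n,U)\in L^2\times\mathbb R$ on the stated set. Interpolation with the $H^{s+2}$ bound shows that $\psi$ varies continuously in $H^s$. Then (15) gives continuity in $H^{s+2}$. ∎

## 5. Proof of Theorem 1 for $r=0$

We use the same notation for the norms of a tuple $f=(f_\alpha)$ as for a single function.

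**Step 1: the field as a function of $f$.** In case (i), let $\phi_{in}$ be given by Lemma 7(a) for $n[F_{+,in}]$ and $\beta_{in}$. Put

$$U[f]=\frac3{2\beta_{in}}+\frac1{8\pi}\int|\nabla\phi_{in}|^2+K[F_{+,in}]-K[f].$$

Let $E[f]=-\nabla\phi$, where $(\beta,\phi)$ solves (14) with data $(n[f],U[f])$. In case (ii), let $E[f]=-\nabla\phi$, where $-\Delta\phi$ is the mean-free part of $4\pi(n[f_+]-n[f_-])$. Define

$$\mathsf M(f)=\|\Lambda^sf\|_5+\sum_\alpha\|\log n[f_\alpha]\|_{L^\infty}+|\log U[f]| .$$

The last term is omitted in case (ii). We set $\mathsf M(f)=\infty$ unless the arguments of all the logarithms are strictly positive. Note that $\mathsf M(F_{in})<\infty$.

Since $\int\langle v\rangle^2|g|\,dv\lesssim|g|_5$, the set $\{\mathsf M<\infty\}$ is open for the norm $\|\Lambda^s\cdot\|_5$, and $\mathsf M$ is continuous on it. Lemma 7, or the Poisson equation in case (ii), gives

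$$\|E[f]\|_{H^{s+1}}\le C,\qquad\|E[f]-E[g]\|_{L^2}\le C\|f-g\|_5 \tag{16}$$

on each set where $\mathsf M$ is bounded.

**Step 2: differences.** For a given $G=(G_\alpha)$, consider the linear equations

$$\partial_tF_\alpha+v\cdot\nabla_xF_\alpha+q_\alpha E[G]\cdot\nabla_vF_\alpha=Q(\bar G,F_\alpha). \tag{17}$$

If $G\ge0$ and $\mathsf M(G(t))$ is bounded, then the coefficients $(\bar G,q_\alpha E[G])$ satisfy (7).

Let $F^1,F^2\in\mathcal S_T$ solve (17) with $G=G^1$ and $G=G^2$ respectively. Assume that both $\mathsf M(G^i(t))$ are bounded and that $G^1\ge0$. No sign condition on $G^2$ is needed. The difference $F^1_\alpha-F^2_\alpha$ satisfies the equation of Lemma 5, with the coefficients of $G^1$ and with

$$S_0=-q_\alpha(E[G^1]-E[G^2])\cdot\nabla_vF^2_\alpha,\qquad S_1=-J(\bar G^1-\bar G^2,F^2_\alpha).$$

By (4) and (16),

$$\|S_0\|_5+\|S_1\|_5\le C\|G^1-G^2\|_5\,\sup_x|F^2|_{13/2,*}\le C\|G^1-G^2\|_5\|F^2\|_Y .$$

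Hence

$$\frac d{dt}\|F^1-F^2\|_5^2\le C\|F^1-F^2\|_5^2+C\|F^2\|_Y^2\|G^1-G^2\|_5^2. \tag{18}$$

**Step 3: existence.** Call $F\in\mathcal S_T$ a *regular solution* if $F\ge0$, $\mathsf M(F(t))$ is bounded, and (17) holds with $G=F$. We construct one from any $f\in X$ with $f\ge0$ and $\mathsf M(f)<\infty$.

Choose $\eta>0$ so that $\mathsf M(g)\le\mathsf M(f)+1$ whenever $\|g-f\|_X\le\eta$. For $T\le1$, let

$$\mathcal B=\{G\in C([0,T];\mathcal H_5):\ G(t)\ge0\text{ and }\|G(t)-f\|_X\le\eta\text{ for all }t\}.$$

Closed balls of $X$ are weakly compact. So $\mathcal B$ is closed in $C([0,T];\mathcal H_5)$, and its elements are weakly continuous in $X$.

For $G\in\mathcal B$, let $\Gamma G$ be the solution of (17) with datum $f$. Proposition 6 applies with a single $M$ for all $G\in\mathcal B$. So $\Gamma G\ge0$, and (13), (18) and Grönwall's inequality give

$$\sup_t\|\Gamma G-f\|_X\le\omega(T),\qquad\sup_t\|\Gamma G^1-\Gamma G^2\|_5\le C\omega(T)\sup_t\|G^1-G^2\|_5 .$$

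For small $T$, the map $\Gamma$ is therefore a contraction of $\mathcal B$ into itself. Its fixed point is a regular solution.

A regular solution with datum $F_{in}$ solves the original problem. In case (i), this follows from the definition of $U[F]$ and Lemma 7, which also give $\beta(0)=\beta_{in}$ and the continuity of $(\beta,\phi)$. In case (ii), test (17) with the function $1$, which is allowed because $\langle v\rangle^{-10}\in\mathcal V_5$. Both masses are conserved, so $n[F_+]-n[F_-]$ has mean zero.

**Step 4: uniqueness.** Let $F^1$ be a regular solution on $[0,T]$ with datum $F_{in}$. Let $F^2$ be any solution on $[0,T]$ in the class of Theorem 1 with the same data. In case (i), Lemma 7(a) shows that its initial potential is $\phi_{in}$. So in both cases its field equals $E[F^2(t)]$ whenever $\mathsf M(F^2(t))<\infty$.

Let $t_0$ be the largest time such that $F^1=F^2$ on $[0,t_0]$, and suppose $t_0<T$. By continuity in $\mathfrak E'$, $\mathsf M(F^2(t))$ is bounded near $t_0$. Apply (18) with $G^i=F^i$. Since $\|F^2\|_Y^2$ is integrable, Grönwall's inequality gives $F^1=F^2$ beyond $t_0$, a contradiction. In case (i), the pairs $(\beta,\phi)$ then agree by Lemma 7(b).

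The regular solutions with datum $F_{in}$ thus fit together into a solution $F$ on a maximal interval $[0,T^*)$.

**Step 5: continuation.** Suppose that $T^*<\infty$ and that the supremum in (2) is finite. We claim that $\mathsf M(F(t))$ is bounded on $[0,T^*)$. Only the term $\log U[F]$ in case (i) needs an argument.

Test (1) with $|v|^2/2$, which is allowed because $\langle v\rangle^{-10}|v|^2\in\mathcal V_5$. The collision integral converges absolutely, since $F$ and $\nabla_vF$ have finite $|\cdot|_5$ norms for almost every $(t,x)$. It vanishes on exchanging $v$ and $v'$, because $\Phi(z)z=0$. Hence $\frac d{dt}K[F]=q_+\int E\cdot\mathsf j\,dx$, where $\mathsf j=\int vF\,dv$. Using Lemma 7(b) and $1/\beta\le\frac23U$, we obtain

$$\Big|\frac d{dt}U[F]\Big|=\Big|\int\phi\,\nabla_x\cdot\mathsf j\,dx\Big|\le\frac1\beta\|\log n[F]\|_{L^\infty}\|\nabla_x\cdot\mathsf j\|_{L^1}\le C\,U[F]. \tag{19}$$

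Thus $\log U[F]$ is bounded, which proves the claim.

Proposition 6 now applies to (17) with $G=F$ on the whole interval $[0,T^*]$. By linear uniqueness, $F$ extends to an element of $\mathcal S_{T^*}$. Its final value satisfies $F(T^*)\in X$, $F(T^*)\ge0$ and $\mathsf M(F(T^*))<\infty$. Step 3 with $f=F(T^*)$ continues $F$ as a regular solution beyond $T^*$. This contradicts maximality and proves (2). ∎

## 6. Proof of Theorem 1 for $0<r\le1$

Uniqueness in the smaller class and the criterion (2) follow from Section 5. It remains to show that the solution constructed there satisfies, for each $T<T^*$,

$$\langle\nabla_v\rangle^rF\in L^\infty(0,T;\mathcal H_0),\qquad Z\langle\nabla_v\rangle^rF\in L^2(0,T;\mathcal H_0). \tag{20}$$

Constants may now depend on $F$ and $T$.

For $|h|\le1$, write $u^h(v)=u(v+h)$ and $\delta_hu=u^h-u$. By (3), these translations are uniformly bounded on $X$ and $Y$. Let $L_\alpha$ be the operator $L$ with coefficients $(\bar F,q_\alpha E)$. Since $Q$ commutes with translations,

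$$(\partial_t+L_\alpha)\delta_hF_\alpha=-h\cdot\nabla_xF_\alpha^h-Z^*J(\delta_h\bar F,F_\alpha^h).$$

Using a smooth cutoff, write $\Phi=\Phi_1+\Phi_2$ with $\Phi_1\in L^2$ and $\nabla\Phi_2\in L^2$. Then $A[\delta_hg]=\Phi_1*\delta_hg+(\delta_h\Phi_2)*g$. Together with (3) and (F1), this gives

$$\begin{aligned}|J(\delta_hg,u)|_0&\le\|A[\delta_hg]\|_{L^\infty}|\nabla u|_{3/2}+\|b[\delta_hg]\|_{L^6}\|\langle v\rangle^{3/2}u\|_{L^3}\\&\lesssim\big(|\delta_hg|_0+|h|\,|g|_0\big)|u|_{3,*}.\end{aligned}$$

Since $\sup_x|F^h|_{3,*}\le C\|F\|_Y$, Lemma 5 with $m=0$ yields

$$\frac d{dt}\|\delta_hF\|_0^2+\frac\kappa2\|Z\delta_hF\|_0^2\le C(1+\|F\|_Y^2)\big(\|\delta_hF\|_0^2+|h|^2\big).$$

The matrix $\tau$ and all its derivatives are bounded. So $\delta_h(ZF)-Z\delta_hF=(\delta_h\tau)\nabla_vF^h$ has $\mathcal H_0$ norm at most $C|h|\|F\|_Y$. Grönwall's inequality therefore gives

$$\sup_{t\le T}\|\delta_hF\|_0^2+\int_0^T\|\delta_h(ZF)\|_0^2\,dt\le C\big(\|\delta_hF_{in}\|_0^2+|h|^2\big). \tag{21}$$

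For $L^2$ functions of $v$ with values in a Hilbert space, Plancherel's identity shows that $\|\langle\nabla_v\rangle^ru\|^2\simeq\|u\|^2+[u]_r^2$, where

$$[u]_r^2=\int_{|h|\le1}\frac{\|\delta_hu\|^2}{|h|^{3+2r}}\,dh\quad(0<r<1),\qquad[u]_1^2=\sup_{0<|h|\le1}\frac{\|\delta_hu\|^2}{|h|^2}.$$

Since $F_{in}\in\mathfrak E$, (21) gives $\langle\nabla_v\rangle^rF\in L^\infty(0,T;\mathcal H_0)$ and $\langle\nabla_v\rangle^rZF\in L^2(0,T;\mathcal H_0)$. Finally,

$$Z\langle\nabla_v\rangle^rF=\langle\nabla_v\rangle^rZF-[\langle\nabla_v\rangle^r,\tau]\nabla_vF .$$

The last term lies in $L^2(0,T;\mathcal H_0)$ by (F3), because $\|\nabla_vF\|_0\le\|F\|_Y$. This proves (20) and completes the proof of Theorem 1. ∎
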